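# The resolvent of a flat cone from Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the explicit formulas for the resolvent and the spectral measure of the Friedrichs Laplacian on a flat two-dimensional cone of any angle. Green's formula on a slit plane gives the geometric term and leaves a boundary term. Green's formula for the logarithmic potential on a cylinder turns that boundary term into the diffractive term. The proof uses no separation of variables, series or contour integrals. The Schrödinger and half-wave dispersive estimates follow in a few lines.

## 1. The theorem

Fix $\sigma>0$. Let $S=\mathbb R/2\pi\sigma\mathbb Z$, and let $X=(0,\infty)\times S$ carry the metric $dr^2+r^2d\theta^2$ and the measure $dx=r\,dr\,d\theta$. Put
$$\Delta=-r^{-2}\big((r\partial_r)^2+\partial_\theta^2\big),$$
and let $\Delta_X$ be the Friedrichs extension of $\Delta$ from $C_c^\infty(X)$.

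For $x=(r,\theta)$ and $y=(\rho,\theta')$, write $\omega=\theta-\theta'$ and
$$d_j=\sqrt{r^2+\rho^2-2r\rho\cos(\omega+2\pi\sigma j)},\qquad D(s)=\sqrt{r^2+\rho^2+2r\rho\cosh s}.$$
Set
$$P(s,\alpha)=\frac1{2\pi\sigma}\,\frac{\sin(\alpha/\sigma)}{\cosh(s/\sigma)-\cos(\alpha/\sigma)}.$$
To a function $h$ on $(0,\infty)$ we associate the kernel
$$T[h](x,y)=\sum_{j:\ |\omega+2\pi\sigma j|<\pi}h(d_j)\;-\int_0^\infty h(D(s))\,\big[P(s,\omega+\pi)-P(s,\omega-\pi)\big]\,ds. \tag{1}$$
The sum is the *geometric term*, and the rest is the *diffractive term*. Since $P$ is odd in $\alpha$, the kernel is symmetric in $x$ and $y$.

Let $H_0^+=H_0^{(1)}$ and $H_0^-=H_0^{(2)}$ be the Hankel functions, and let $G_k(d)=\frac i4H_0^+(kd)$ be the Green function of the plane.

**Theorem.** *Let $\sigma>0$.*

*(a) For $\operatorname{Im}k>0$, the resolvent $(\Delta_X-k^2)^{-1}$ has Schwartz kernel $T[G_k]$. For $\lambda>0$,*
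$$\big(\Delta_X-(\lambda^2\pm i0)\big)^{-1}(x,y)=\pm\frac i4\,T\big[H_0^\pm(\lambda\,\cdot)\big](x,y).$$
*The kernels at $\lambda^2\pm i\varepsilon$ converge to this limit in $L^2(\{r,\rho<R\})$ for every $R$.*

*(b) The spectral measure $E$ of $\sqrt{\Delta_X}$ is absolutely continuous, and*
$$\frac{dE}{d\lambda}(x,y)=\frac{\lambda}{2\pi}\,T\big[J_0(\lambda\,\cdot)\big](x,y)=\frac{\lambda}{4\pi^2}\sum_\pm T\big[a_\pm(\lambda\,\cdot)\,e^{\pm i\lambda\,\cdot}\big](x,y),$$
*where $a_\pm\in C^\infty([0,\infty))$ satisfy*
$$|a_\pm^{(n)}(t)|\le C_n(1+t)^{-1/2-n}\qquad(n\ge0). \tag{2}$$

Parts (a) and (b) are Theorems 1.1 and 1.2 of Zhang [Z]. To match the notation, note that
$$\operatorname{Im}\frac{e^{ib}}{e^t-e^{ib}}=\frac{\sin b}{2(\cosh t-\cos b)},$$
so the bracket in (1) equals $A_\sigma/(\pi\sigma)$, with $A_\sigma$ as in [Z]. Writing $\le\pi$ in the sum, as [Z] does, changes the kernel only on a null set.

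We have corrected two constants printed in the arXiv version of [Z].

- The prefactor of the resolvent is $\pm i/4$ rather than $\pm i/(4\pi)^2$, as the case $\sigma=1$ shows.
- The coefficient of $A_\sigma$ relative to the geometric term is $1/(\pi\sigma)$ rather than $2/(\pi\sigma)$. A factor $\frac12$ from Weber's integral is dropped there. The value $1/(\pi\sigma)$ agrees with the Cheeger–Taylor wave kernel recalled in [BFM1, §1].

## 2. Earlier proofs and what is new

The Green function of a wedge or cone is classical. There are two main routes to it, and [NAA] surveys further methods for wedge diffraction.

**Separation of variables.** This is the route of Macdonald [M], Cheeger–Taylor [CT] and Ford [F]. Zhang [Z] starts from Cheeger's functional calculus. He applies Weber's second exponential integral and Schläfli's integral for $I_\nu$, sums the angular modes by Poisson summation and a geometric series, and integrates the resulting Schrödinger kernel in time. The later account [JZZ] follows the same steps. Earlier, Blair, Ford and Marzuola [BFM2] obtained kernels of the form (1) for spectral cluster operators, taking the Cheeger–Taylor wave kernel as given.

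**Contour integration.** The shortest earlier route I know is that of Sommerfeld [S] and Carslaw [C1, C2]. For modern accounts see [SPS, §2.1] and [K, §3.1]. One integrates the planar kernel over complex angles against a suitably chosen periodic meromorphic function. The contour must avoid the branch cuts of the complex distance and the regions where the integrand grows. One then deforms it and collects residues, with a pole on the contour at the shadow lines $\omega=\pm\pi$. Working with the heat kernel avoids the branch cuts, but requires a check of the initial condition and a further transform to reach the resolvent. In either version the self-adjoint extension must still be identified.

**What is new.** The contribution of this paper is the proof, which I have not found in the literature. It rests on a one-line transform, (7) below, that turns the Helmholtz equation on the cone into Poisson's equation on a cylinder. The function $P$ then appears as a derivative of the cylinder's logarithmic potential, so it does not have to be guessed or summed. All integrals are real-variable and absolutely convergent. All cone angles are treated at once, and the shadow lines need no separate discussion. No earlier result about cones or wedges is used, and neither is any Bessel function of nonzero order.

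Three ideas are borrowed. Evaluating the planar kernel at an imaginary angle is due to Sommerfeld. Viewing the diffracted wave as the correction to a sharply cut off geometric wave goes back to Young, Maggi and Rubinowicz. The cutoff argument in Step 2 is the standard Caccioppoli argument. The transform (7) is related to the Kontorovich–Lebedev transform, but we never invert it.

## 3. Proof of the theorem

We use Green's formula, interior elliptic regularity, Stone's formula, and the following textbook facts about the plane [W], [So, Theorem 1.2.1].

**(P1)** For $\operatorname{Im}k>0$, the function $G_k(|z|)$ is a fundamental solution of $-\nabla^2-k^2$ on $\mathbb R^2$. In particular $G_k''+G_k'/d=-k^2G_k$ for $d>0$. The function $G_k$ and its derivatives decay exponentially at infinity.

**(P2)** On $\{\operatorname{Im}w\ge0,\ w\ne0\}$ the function $H_0^+(w)$ is continuous, logarithmic at $0$, and $O(|w|^{-1/2}e^{-\operatorname{Im}w})$ at infinity. Hence $|H_0^+(w)|\le C|w|^{-1/4}e^{-\operatorname{Im}w}$ there.

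**(P3)** For $t>0$ we have $H_0^-(t)=\overline{H_0^+(t)}$ and $H_0^+(t)+H_0^-(t)=2J_0(t)$. Moreover
$$2\pi J_0(t)=\int_0^{2\pi}e^{it\cos b}\,db=\sum_\pm a_\pm(t)e^{\pm it},$$
with $a_\pm$ as in (2).

We first record the size of $T$. Put $c=2|\sin(\alpha/2\sigma)|$. Then $|\sin(\alpha/\sigma)|\le c$ and $\cosh t-\cos(\alpha/\sigma)\ge(t^2+c^2)/2$, so
$$\int_0^\infty|P(s,\alpha)|\,ds\le\frac1\pi\int_0^\infty\frac{c\,dt}{t^2+c^2}\le\frac12. \tag{3}$$
The sum in (1) has at most $\lceil1/\sigma\rceil$ terms, and $d_j$ and $D(s)$ are at least $|r-\rho|$. With $M=\lceil1/\sigma\rceil+1$, this and (P2) give
$$|T[h](x,y)|\le M\sup_{d\ge|r-\rho|}|h(d)|,\qquad |T[G_k](x,y)|\le CM\,\frac{e^{-|r-\rho|\operatorname{Im}k}}{(|k|\,|r-\rho|)^{1/4}}. \tag{4}$$

In Steps 1 and 2, fix $k$ with $\operatorname{Im}k>0$, and write $G=G_k$ and $K=T[G]$.

### Step 1. Green's formula, twice

Let $\psi\in C_c^\infty(X)$ and $f=(\Delta-k^2)\psi$. We show that
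$$\psi(y)=\int_XK(x,y)f(x)\,dx. \tag{5}$$
After a rotation we may assume $y=(\rho,0)$. We regard $\psi$ and $f$ as $2\pi\sigma$-periodic functions of $\theta\in\mathbb R$.

**The slit plane.** The region $\{r>0,\ |\theta|<\pi\}$ is the Euclidean plane slit along the negative axis. Apply Green's formula there to $\psi$ and the fundamental solution $g=G(|re^{i\theta}-\rho|)$. The origin and infinity contribute nothing, because $\psi$ vanishes for small and for large $r$. On the two sides $\theta=\pm\pi$ of the slit we have $g=G(r+\rho)$ and $g_\theta=0$, and the outward normal derivative is $\pm r^{-1}\partial_\theta$. Thus
$$\psi(y)=\int_0^\infty\!\!\int_{-\pi}^{\pi}g f\,r\,d\theta\,dr+\int_0^\infty G(r+\rho)\big[\psi_\theta(r,\pi)-\psi_\theta(r,-\pi)\big]\frac{dr}r. \tag{6}$$
Reducing $\theta$ modulo $2\pi\sigma$ shows that the first term is the integral over $X$ of $f$ against the geometric term of $K$.

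**Passing to a cylinder.** For $(s,\theta)$ in the cylinder $Z=\mathbb R\times S$, define
$$\Psi(s,\theta)=\int_0^\infty v(r,s)\,\psi(r,\theta)\,\frac{dr}r,\qquad v(r,s)=G(D(s)). \tag{7}$$
By (P1), $\Psi$ is smooth and decays rapidly, with all its derivatives, as $|s|\to\infty$. Since $D(0)=r+\rho$, the second term of (6) equals $\Psi_\theta(0,\pi)-\Psi_\theta(0,-\pi)$.

The function $v$ is $g$ at the imaginary angle $\theta=\pi+is$, and it satisfies
$$v_{ss}=(r\partial_r)^2v+k^2r^2v. \tag{8}$$
To check this directly, write $v=\Phi(q)$ with $q=r^2+\rho^2+2r\rho\cosh s$ and $\Phi(q)=G(\sqrt q)$. We have
$$(rq_r)^2-q_s^2=4r^2q,\qquad (r\partial_r)^2q-q_{ss}=4r^2.$$
So $(r\partial_r)^2v-v_{ss}=r^2(4q\Phi''+4\Phi')$, which equals $-k^2r^2v$ by (P1).

Insert (8) into (7) and integrate by parts twice in $r$. This gives Poisson's equation on $Z$:
$$\nabla^2\Psi:=\Psi_{ss}+\Psi_{\theta\theta}=\int_0^\infty v\,\big[(r\partial_r)^2+k^2r^2+\partial_\theta^2\big]\psi\,\frac{dr}r=-\int_0^\infty v f\,r\,dr. \tag{9}$$

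**Solving on the cylinder.** The function
$$N(s,\theta)=\frac1{2\pi}\log\Big|\sinh\frac{s+i\theta}{2\sigma}\Big|=\frac1{4\pi}\log\frac{\cosh(s/\sigma)-\cos(\theta/\sigma)}2$$
is a fundamental solution of $\nabla^2$ on $Z$. Indeed, it is harmonic away from the origin, and near the origin it differs from $\frac1{2\pi}\log|s+i\theta|$ by a harmonic function. Its gradient is bounded for $|s|\ge1$, and $N_\theta=P/2$.

Apply Green's formula on $Z$ to $\Psi_\theta$, and then integrate by parts in $\theta$ for each $s\ne0$. For every $a\in S$ we get
$$\Psi_\theta(0,a)=\iint_ZN(s,\theta-a)\,\nabla^2\Psi_\theta\,ds\,d\theta=-\frac12\iint_ZP(s,\theta-a)\,\nabla^2\Psi\,ds\,d\theta.$$
Now substitute (9). Fubini's theorem applies by (3), and $v$ and $P$ are even in $s$. Hence
$$\Psi_\theta(0,a)=\int_Xf(x)\int_0^\infty G(D(s))\,P(s,\theta-a)\,ds\,dx.$$
Take $a=\pi$ and $a=-\pi$ and subtract. This shows that the second term of (6) is the integral of $f$ against the diffractive term of $K$, which proves (5).

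### Step 2. The Friedrichs condition

The domain of $\Delta_X$ is $\{u\in V:\Delta u\in L^2\}$, where $V$ is the closure of $C_c^\infty(X)$ in the norm $(\|u\|_2^2+\|\nabla u\|_2^2)^{1/2}$.

Let $\varphi\in C_c^\infty(X)$ and $u(x)=\int_XK(x,y)\varphi(y)\,dy$. By (4), $u$ is bounded and decays exponentially as $r\to\infty$. Integrating (5) against $\varphi(y)$ shows that $(\Delta-k^2)u=\varphi$ in the sense of distributions. So $u$ is smooth, and $u,\Delta u\in L^2$.

It remains to show that $u\in V$. Choose a smooth $\beta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\eta_n=\beta(r/n)-\beta(nr)\in C_c^\infty(X)$. The Dirichlet integral is scale invariant in two dimensions, so $\|\nabla\eta_n\|_2$ is bounded in $n$. Integration by parts gives
$$\|\nabla(\eta_nu)\|_2^2=\operatorname{Re}\langle\Delta u,\eta_n^2u\rangle+\|u\nabla\eta_n\|_2^2\le\|\Delta u\|_2\|u\|_2+C\|u\|_\infty^2.$$
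Thus $\eta_nu$ is bounded in the Hilbert space $V$ and tends to $u$ in $L^2$. By weak compactness, $u\in V$.

Since $k^2\notin[0,\infty)$, we conclude that $u=(\Delta_X-k^2)^{-1}\varphi$. This is the first assertion of (a).

### Step 3. The real axis

Write $R(z)=(\Delta_X-z)^{-1}$, and take $k=\sqrt{\lambda^2+i\varepsilon}$ in the first quadrant. By (3), (P2) and dominated convergence in $s$, we have $T[G_k]\to T[G_\lambda]$ as $\varepsilon\downarrow0$, wherever $r\ne\rho$. By (4) these kernels are bounded by $CM\lambda^{-1/4}|r-\rho|^{-1/4}$, which is square integrable on $\{r,\rho<R\}$. This proves (a) for the upper sign. Complex conjugation gives the lower sign.

For $0<a<b$ and $\varphi,\psi\in C_c^\infty(X)$, Stone's formula [RS, Theorem VII.13] reads
$$\tfrac12\big\langle(E_{[a,b]}+E_{(a,b)})\varphi,\psi\big\rangle=\lim_{\varepsilon\downarrow0}\int_a^b\frac{\lambda}{\pi i}\big\langle[R(\lambda^2+i\varepsilon)-R(\lambda^2-i\varepsilon)]\varphi,\psi\big\rangle\,d\lambda.$$
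The same bound lets us take the limit inside the integral. So $E$ is absolutely continuous on $(0,\infty)$, and its density has kernel
$$\frac\lambda{\pi i}\cdot\frac i4\,T\big[H_0^+(\lambda\,\cdot)+H_0^-(\lambda\,\cdot)\big]=\frac\lambda{2\pi}\,T[J_0(\lambda\,\cdot)].$$
The second form in (b) follows from (P3). Finally, $E$ has no atom at $0$. If $\Delta_Xu=0$, then $\nabla u=0$, and the only constant in $L^2(X)$ is zero. $\qquad\blacksquare$

## 4. The dispersive estimates

We now recover the remaining results of [Z]. The bound in (ii) below was first proved by Ford [F]. The bound in (iii) was proved in [Z], where it settled Conjecture 1.1 of [BFM1]. Recall that $M=\lceil1/\sigma\rceil+1$, so the constants are uniform for $\sigma\ge1$.

**Corollary.**

*(i) Let $F$ be a bounded Borel function with $\int_0^\infty|F(\lambda)|\lambda\,d\lambda<\infty$, and let*
$$h_F(d)=\frac1{2\pi}\int_0^\infty F(\lambda)J_0(\lambda d)\,\lambda\,d\lambda$$
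*be the radial kernel of the Fourier multiplier $F(|\xi|)$ on $\mathbb R^2$. Then $F(\sqrt{\Delta_X})$ has kernel $T[h_F]$, and*
$$\|F(\sqrt{\Delta_X})\|_{L^1\to L^\infty}\le M\sup|h_F|.$$

*(ii) For $t\ne0$, the operator $e^{-it\Delta_X}$ has kernel $T[h]$ with $h(d)=(4\pi it)^{-1}e^{-d^2/(4it)}$. This kernel is bounded by $M/(4\pi|t|)$.*

*(iii) For $\phi\in C_c^\infty((0,\infty))$, $\mu>0$ and $t\in\mathbb R$,*
$$\big\|e^{it\sqrt{\Delta_X}}\,\phi(\mu^{-1}\sqrt{\Delta_X})\big\|_{L^1\to L^\infty}\le C_\phi M\,\mu^{3/2}(\mu^{-1}+|t|)^{-1/2}.$$

*Proof.* (i) Integrate part (b) of the theorem against $F$. Fubini's theorem applies by (3) and $|J_0|\le1$. The norm bound follows from (4).

(ii) Apply (i) to $F(\lambda)=e^{-z\lambda^2}$ with $z=\varepsilon+it$ and $\varepsilon>0$. Then $h_F(d)=(4\pi z)^{-1}e^{-d^2/(4z)}$, which is bounded by $1/(4\pi|t|)$. As $\varepsilon\downarrow0$, the operators converge strongly, and by (3) the kernels converge pointwise and boundedly.

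(iii) By (i), it suffices to bound $h_F$ for $F(\lambda)=e^{it\lambda}\phi(\lambda/\mu)$. Rescaling $\lambda$ reduces this to $\mu=1$. In that case (P3) gives
$$h_F(d)=\frac1{4\pi^2}\sum_\pm\int_0^\infty e^{i\lambda(t\pm d)}\,\lambda\,\phi(\lambda)\,a_\pm(\lambda d)\,d\lambda.$$
By (2), the amplitude and its $\lambda$-derivative are $O((1+d)^{-1/2})$. Estimating the integral directly, and also after one integration by parts, we obtain
$$|h_F(d)|\le C_\phi(1+d)^{-1/2}\big(1+\big||t|-d\big|\big)^{-1}\le C_\phi(1+|t|)^{-1/2}.$$
The last step uses $(1+d)\big(1+\big||t|-d\big|\big)\ge1+|t|$. $\qquad\blacksquare$
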